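\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bq}{\boldsymbol q}
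\newcommand{\bp}{\boldsymbol p}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\av}[1]{\langle #1\rangle_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Elliptic Approximate Message Passing in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Density Evolution describes the empirical distribution of the iterates of an Approximate Message Passing (AMP) algorithm. For elliptic random matrices, we describe the law of the whole $n\times K$ array formed by the first $K$ iterates. The matrix entries need only have a density and four moments. The activation functions need only be Borel, with four moments.

When the correlation coefficient satisfies $|\rho|<1$, the array is mutually contiguous with $n$ independent samples of the Density Evolution law. When $|\rho|=1$ this is false, but it becomes true after deleting a positive fraction of the rows. For every $\rho$, any $o(n)$ rows are asymptotically independent and Gaussian in total variation. We also find the limiting likelihood ratio with respect to the AMP driven by a Gaussian matrix. In particular, if the third moments of the entries vanish, the two arrays are at vanishing total variation distance. Neither moment exponent can be lowered.
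\end{abstract}

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates products by a large random matrix with entrywise nonlinear maps. Its usefulness rests on the Density Evolution (DE) equations \cite{BM11,Bol14}, according to which a typical coordinate of the iterates looks like a Gaussian vector with a computable covariance. Motivated by Lotka-Volterra models in ecology, Gueddari, Hachem and Najim \cite{GHN24} established these equations for Gaussian elliptic matrices.

The DE equations suggest a stronger picture, in which the $n$ coordinates behave as $n$ independent Gaussian samples for all purposes. The aim of this article is to prove that this picture is correct up to a likelihood ratio of order one, and that it requires neither Gaussian entries nor any regularity of the nonlinear maps.

\subsection*{A primer on elliptic AMP}
Let $A$ be an $n\times n$ matrix whose entries have variance $1/n$ off the diagonal, and in which $A_{ij}$ and $A_{ji}$ have correlation $\rho\in[-1,1]$. Given an initial vector $\bu^0\in\RR^n$ and a parameter matrix $B\in\RR^{n\times p}$ with rows $b_i$, set
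\begin{equation}\label{eq:amp}
\bq^k=h_k(\bu^k,B),\qquad \bu^1=A\bq^0,\qquad
\bu^{k+1}=A\bq^k-\rho\,\av{g_k(\bu^k,B)}\,\bq^{k-1}\quad(k\ge1).
\end{equation}
The functions act row by row and $\av{\cdot}$ is the mean of the coordinates. The last term is the Onsager term, and the usual choice is $g_k=\partial_1h_k$. We fix $K\ge1$ and consider the array $U=[\bu^1,\dots,\bu^K]$, with rows $U_i\in\RR^K$.

The main theorem of \cite{GHN24} assumes that $A$ is Gaussian and that the $h_k$ are Lipschitz. It states that $\frac1n\sum_i\delta_{(b_i,U_i)}$ converges in a Wasserstein space, and that the last $K$ coordinates of the limit have a law $\cN(0,R)$ given by the DE equations.

\subsection*{The law of the whole array}
Theorem~\ref{th:main} below compares the law of $U$ itself with $\cN(0,R)^{\otimes n}$. For $|\rho|<1$, it says that \emph{an event has probability tending to one for the AMP array if and only if it does for the i.i.d.\ Gaussian array}. The event is arbitrary. It may involve discontinuous statistics, extreme coordinates, or all the rows at once. The theorem also gives propagation of chaos in total variation for $o(n)$ rows, and the asymptotic total variation distance between the arrays produced by Gaussian and non-Gaussian matrices.

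The proof never differentiates an activation function. The likelihood ratio between the two arrays is the ratio of two densities of a linear image of the matrix, in which the vectors $\bq^k$ are frozen. We estimate it by a local limit theorem in dimension of order $n$. The third and fourth cumulants contribute terms of apparent sizes $\sqrt n$ and $1$. Their leading parts vanish because $\bq^{k-1}$ is computed before $\bu^k$.

\subsection*{About the literature}
Universality of the empirical distribution is known for polynomial or Lipschitz activation functions \cite{BLM15,CL21,WZF24}. It was proved for non-symmetric matrices with variance and correlation profiles in \cite{GHN25}, and for rectangular matrices under a fourth moment condition in \cite{DK26}. Han \cite{Han24} obtains entrywise universality for smooth test functions. For Gaussian matrices with independent entries, DE for empirical averages is known with polynomially bounded nonlinearities \cite{Yan20} and with denoisers having finitely many jumps \cite{RTA26}.

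The closest result on the whole array is due to Reeves \cite{Ree25}. For the GOE and Lipschitz maps, he couples the iterates with their Gaussian approximation at Euclidean distance $O(1)$, and our variables $\bs\xi^k$ are similar to those of his coupling. Closeness of this kind does not transfer arbitrary events. Path laws of Langevin dynamics with Gaussian and non-Gaussian couplings are compared in \cite{DLZ21,AH26}, with the help of the thermal noise. The recursion \eqref{eq:amp} has no noise. To our knowledge, contiguity and total variation universality for it are new, as is DE for Borel activation functions and non-Gaussian matrices.

For $K=1$, our result is a continuous relative of the comparison between the degrees of a random graph and independent binomial variables \cite{MW97}. Local limit theorems with third and fourth cumulant corrections are central in that subject \cite{BH13,IM18}. The complex variables of Section~\ref{sec:cumulants} are a rigorous form of the response fields of \cite{MSR73}. The idea of dominating a characteristic function by that of a lazy random variable is borrowed from \cite{KKS95}.

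\subsection*{Outline of the article}
Section~\ref{sec:results} states the assumptions, the main result and the examples that limit it. Section~\ref{sec:proofs} proves Theorem~\ref{th:main} and Corollary~\ref{cor:de}, and Section~\ref{sec:sharp} treats the examples. The local limit bound, Proposition~\ref{prop:llt}, may be of independent interest. It is proved in Appendix~\ref{app:llt}.

\subsection*{Main notations}
We write $[n]=\{1,\dots,n\}$. The Euclidean, spectral and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The product $v\cdot w=\sum v_iw_i$ is bilinear, also for complex vectors. The columns of an $n\times K$ array $\xi$ are $\bs\xi^k$ and its rows are $\xi_i$, seen as column vectors. The standard Gaussian distribution function is $\Phi$. Positive constants $c,C$ do not depend on $n$, and the index $n$ is often omitted.

\section{AMP with Borel activation functions}\label{sec:results}

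\subsection{Background}
Two sequences of probability measures $\mu_n,\nu_n$ are \emph{mutually contiguous} if, for every sequence of events, $\mu_n(\cB_n)\to0$ is equivalent to $\nu_n(\cB_n)\to0$. Tightness and convergence in probability to a constant then pass from one sequence to the other. We write $\dtv(\mu,\nu)=\sup_{\cB}|\mu(\cB)-\nu(\cB)|$.

\begin{definition}[elliptic model]
Let $(X,X')$ be an exchangeable pair of centered variables with unit variances and covariance $\rho\in[-1,1]$. Let $X_0$ be centered with variance $1+\rho$. The matrix $A$ is \emph{elliptic} if the pairs $\sqrt n(A_{ij},A_{ji})$, $i<j$, are copies of $(X,X')$, the variables $\sqrt nA_{ii}$ are copies of $X_0$, and all these are independent. We write $G$ for the elliptic matrix with Gaussian entries and the same $\rho$.
\end{definition}

The data $(\bu^0,B)$ are deterministic; random data independent of $A$ are handled by conditioning. The functions $h_k,g_k:\RR^{1+p}\to\RR$ are Borel and may depend on $n$. We use the DE equations at size $n$. Let $(Z_0,\bar b)$ be a uniformly chosen row of $(\bu^0,B)$, and define $R=R_n$ recursively by
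\begin{equation}\label{eq:de}
R_{kl}=\EE\big[h_{k-1}(Z_{k-1},\bar b)\,h_{l-1}(Z_{l-1},\bar b)\big],\qquad k,l\in[K],
\end{equation}
where $Z=(Z_1,\dots,Z_K)\sim\cN(0,R)$ is independent of $(Z_0,\bar b)$.

\subsection{Assumptions}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $A$ is elliptic. The laws of $(X,X')$ and $X_0$ have finite fourth moments, and are absolutely continuous with respect to the centered Gaussian laws with the same covariances.
\item\label{A2} For $0\le k<K$, the variables $h_k(Z_k,\bar b)^4$ are uniformly integrable as $n$ varies.
\item\label{A3} $\liminf_n\lambda_{\min}(R)>0$.
\item\label{A4} For $1\le k<K$, we have $\sup_n\EE g_k(Z_k,\bar b)^2<\infty$ and
\[
\EE g_k(Z_k,\bar b)=d_k,\qquad\text{where}\quad d_k=\EE[Z_kh_k(Z_k,\bar b)]/R_{kk}.
\]
\end{enumerate}

For $|\rho|<1$, Assumption~\ref{A1} asks for a density on $\RR^2$, and for $|\rho|=1$ it asks for a density on the line $x'=\rho x$. The density need not be bounded or continuous. Assumption~\ref{A4} can always be met by taking $g_k$ constant. If $h_k$ is Lipschitz, Gaussian integration by parts shows that $g_k=\partial_1h_k$ is allowed.

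\subsection{Main result}
Let $\sP_n$ be the law of $U$, let $\sP_n^G$ be its law when $A$ is replaced by $G$, and let $\sP_n^{\DE}=\cN(0,R)^{\otimes n}$. A subscript $I\subset[n]$ denotes the marginal law of the rows in $I$. Set $Q=[\bq^0,\dots,\bq^{K-1}]$. Its row $Q_i$ is a function of $U_i$ and of the data.

\begin{definition}
If $|\rho|<1$, every sequence of sets $I=I_n\subset[n]$ is \emph{admissible}. If $|\rho|=1$, such a sequence is admissible when
\[
\liminf_n\lambda_{\min}\Big(\frac1n\sum_{i\notin I}\EE^{\DE}\,Q_iQ_i^\top\Big)>0 .
\]
\end{definition}

The same sum over all $i$ equals $R$. By \ref{A2}, \ref{A3} and the Cauchy--Schwarz inequality, there is $c_0>0$ such that all sets with $|I|\le c_0n$ are admissible. If $|\rho|=1$ and the rows of the data are identical, admissibility means $\limsup|I|/n<1$.

\begin{theorem}\label{th:main}
Let $\rho\in[-1,1]$ and $K\ge1$, and assume \ref{A1}--\ref{A4}.
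\begin{enumerate}[label=(\roman*)]
\item For every admissible $I$, the laws $\sP_{n,I}$ and $\sP^{\DE}_{n,I}$ are mutually contiguous. In particular, if $|\rho|<1$, then $\sP_n$ and $\cN(0,R)^{\otimes n}$ are mutually contiguous.
\item If $|I|=o(n)$, then $\dtv\big(\sP_{n,I},\cN(0,R)^{\otimes I}\big)\to0$.
\item There is a bounded deterministic sequence $\sigma_n\ge0$ with the following property. Under $\sP_n^G$, along any subsequence where $\sigma_n\to\sigma$,
\[
\log\frac{d\sP_n}{d\sP_n^G}\ \xrightarrow{\ \mathcal L\ }\ \cN\Big(-\frac{\sigma^2}2,\sigma^2\Big).
\]
Consequently $\dtv(\sP_n,\sP_n^G)=2\Phi(\sigma_n/2)-1+o(1)$. If $\EE X^3=\EE X^2X'=0$, then $\sigma_n=0$ and $\dtv(\sP_n,\sP_n^G)\to0$.
\end{enumerate}
\end{theorem}

The number $\sigma_n$ is defined in \eqref{eq:sigma}. For $K=1$ it is given by
\begin{equation}\label{eq:K1}
\sigma_n^2=\frac{(\EE X^3)^2}6\,\frac{\av{(\bq^0)^3}^2}{\av{(\bq^0)^2}^3}.
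\end{equation}
Since total variation distance increases with $K$, third moments cannot be ignored in (iii).

\begin{corollary}[DE for Borel test functions]\label{cor:de}
Assume \ref{A1}--\ref{A4}, and let $\varphi_n:\RR^{p+K}\to\RR$ be Borel. If the variables $\varphi_n(\bar b,Z)$ are uniformly integrable, then
\[
\frac1n\sum_{i=1}^n\varphi_n(b_i,U_i)-\EE\varphi_n(\bar b,Z)\ \xrightarrow{\ \PP\ }\ 0 .
\]
If they are bounded in $L^2$, the difference is $\OP(n^{-1/2})$. Moreover $\max_iu_i^k/\sqrt{2R_{kk}\log n}\to1$ in probability for each $k\in[K]$.
\end{corollary}

\begin{remark}[comparison with \cite{GHN24}]
Suppose that the $h_k$ are fixed Lipschitz functions, that the empirical law of the data converges in the Wasserstein space of order $r\ge4$, and that the limiting DE matrix is invertible. Then $R_n$ converges to that matrix and \ref{A2}--\ref{A4} hold with $g_k=\partial_1h_k$. Corollary~\ref{cor:de} therefore gives the limit in \cite[Theorem~1]{GHN24}, in probability, for all matrices satisfying \ref{A1}. That theorem also allows $2\le r<4$ and gives complete convergence, and we do not recover these two features.
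\end{remark}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
In (a) and (c)--(e), take $\bq^0=\bs1$.
\begin{enumerate}[label=(\alph*)]
\item Let $A=G$ and $\rho\neq0$. If $|I|/n$ has a positive limit, the conclusion of (ii) fails.
\item If $|\rho|=1$ and $K\ge2$, then $\sP_n$ and $\sP_n^{\DE}$ are mutually singular.
\item Let $A=G$, $\rho=0$ and $K=2$. If $h_1(Z_1)$ is a fixed function of $Z_1$ with finite second moment and infinite fourth moment, the conclusion of (i) fails.
\item For each $s<4$, the conclusion of (i) fails for some matrix with i.i.d.\ entries having a density and a finite moment of order $s$.
\item If the $\sqrt nA_{ij}$ are independent uniform signs, Corollary~\ref{cor:de} fails for a fixed bounded Borel function.
\end{enumerate}
\end{proposition}

We leave open the case of entry laws that have both a singular and an absolutely continuous part. Also, $K$ is fixed throughout, so we make no claim about the fixed points of the iteration.

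\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:de}}\label{sec:proofs}

\subsection{Preliminary results}

\begin{lemma}\label{lem:lln}
Suppose that the law of the first $k$ columns of $U$ is mutually contiguous with their DE law on every admissible set of rows. Let $F_{n,i}$ be Borel functions of the first $k$ entries of $U_i$, and let $\iota$ be uniform on $[n]$ and independent of $Z$. If the variables $F_{n,\iota}(Z)$ are uniformly integrable, then
\[
\frac1n\sum_i\big(F_{n,i}(U_i)-\EE F_{n,i}(Z)\big)=\oP(1).
\]
If they are bounded in $L^2$, the left side is $\OP(n^{-1/2})$. The same holds if each $F_{n,i}$ also depends on an auxiliary variable, these variables being i.i.d.\ and independent of $U$.
\end{lemma}

\begin{proof}
Partition $[n]$ into a bounded number of admissible sets. For the sum over one set, the claims hold under $\sP_n^{\DE}$ by truncation and Chebyshev's inequality. They are preserved by contiguity, and contiguity is preserved by adjoining independent variables.
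\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\mu_n,\mu_n'$ be mutually contiguous, and let $\pi_n,\pi_n'$ be Markov kernels. Suppose that the relative entropies $H(\pi_n(\omega)|\pi'_n(\omega))$ and $H(\pi'_n(\omega)|\pi_n(\omega))$ are $\OP(1)$ under $\mu_n$. Then $\mu_n\otimes\pi_n$ and $\mu'_n\otimes\pi'_n$ are mutually contiguous.
\end{lemma}

\begin{proof}
If $(\mu_n'\otimes\pi_n')(\cB_n)\to0$, the $\pi_n'(\omega)$-measure of the section of $\cB_n$ at $\omega$ tends to zero in probability under $\mu_n'$, hence under $\mu_n$. The entropy inequality $\pi(\cB)\log(1/\pi'(\cB))\le H(\pi|\pi')+\log2$ gives the same for $\pi_n(\omega)$. The converse is symmetric.
\end{proof}

We now state the local limit bound. Fix a finite family of absolutely continuous laws, each on $\RR$ or $\RR^2$, centered, with identity covariance and finite fourth moment. For each $n$, let $\tilde x=(\tilde x_e)_e\in\RR^N$, $N\le n^2$, consist of independent blocks with laws in this family. Let $\cH\subset\RR^N$ be a subspace, $\Pi$ the orthogonal projection onto it, and $\theta\in\cH$. Denoting by $\varphi_s$ the density of $\cN(0,s^2\Id)$ on $\cH$, put
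\[
\underline\ell(\cH,\theta)=\liminf_{j\to\infty}\frac{\EE\varphi_{1/j}(\theta-\Pi\tilde x)}{\varphi_1(\theta)},
\qquad \delta_e=\tr\Pi_{ee},\qquad r_e=|\theta_e|+\delta_e^{1/2}.
\]
The $m$-th cumulant $\kappa_m(v\cdot\tilde x_e)$ is a polynomial in $v$, which we extend to complex $v$. Let $t$ be a standard Gaussian vector of $\cH$, and set
\begin{equation}\label{eq:Em}
z=\theta+\ii t,\qquad\cE_m=\frac1{m!}\sum_e\kappa_m(z_e\cdot\tilde x_e),\qquad m=3,4 .
\end{equation}
Thus $\cE_m$ is a polynomial in $t$.

\begin{proposition}\label{prop:llt}
Suppose that $\sum_er_e^4$ and $\EE\cE_3$ are bounded, that $\max_er_e\le n^{-1/5}$, and that $\cE_3+\cE_4$ converges in law to a complex variable $\Xi$. Then $e^\Xi$ is integrable and $\liminf_n\underline\ell(\cH,\theta)\ge\re\EE e^\Xi$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}: Gaussian conditioning}
Write $A=\cM(\tilde x)$, where $\cM$ is linear and $\tilde x$ has independent isotropic blocks indexed by the pairs $e=\{i,j\}$, $i\le j$. An off-diagonal block has dimension two if $|\rho|<1$ and one otherwise. A diagonal block has dimension one, and is absent if $\rho=-1$. By \ref{A1}, $\tilde x$ has a Lebesgue density $f$ on $\RR^N$.

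Until the end of Section~\ref{sec:end}, \emph{the algorithm is run with $G=\cM(x)$, where $x$ is standard Gaussian}. The law of $\tilde x$ enters only through $f$ and its cumulants.

Let $P=[\bp^1,\dots,\bp^K]$ be obtained from $Q$ by the Gram--Schmidt procedure, normalized so that $P^\top P=n\Id$. If a column of $Q$ depends linearly on the earlier ones, use instead the first canonical vector that does not. Let $\cF_k=\sigma(G\bp^1,\dots,G\bp^k)$. Then $\bu^1,\dots,\bu^k$ and $\bp^{k+1}$ are $\cF_k$-measurable.

With $P$ frozen, define linear maps $J$ and $V_k$ by
\[
J(W)\cdot y=\tr\big(W^\top\cM(y)P\big),\qquad
V_ky=\cM(y)\bp^k-\frac\rho n\sum_{l<k}\big(\bp^k\cdot\cM(y)\bp^l\big)\bp^l ,
\]
for $n\times K$ arrays $W$ and $y\in\RR^N$. The vector $V_kx$ is the innovation used in \cite{GHN24}. For deterministic vectors we have
\[
n\,\EE(w\cdot Gv)(w'\cdot Gv')=(w\cdot w')(v\cdot v')+\rho(w\cdot v')(w'\cdot v).
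\]
This identity shows that, with $P$ frozen, $V_kx$ is uncorrelated with $G\bp^l$ for $l<k$. It also gives the covariance of $V_kx$, so that
\begin{equation}\label{eq:Gamma}
V_kV_l^\top=0\quad(l\ne k),\qquad
V_kV_k^\top=\Gamma_k:=\Id-\frac{\rho^2}n\sum_{l<k}\bp^l\bp^{l\top}+\frac\rho n\,\bp^k\bp^{k\top}.
\end{equation}

Let $\cH_k$ be the orthogonal sum of the ranges of $V_1^\top,\dots,V_k^\top$. This space is $\cF_{k-1}$-measurable, and $\cF_k$ is generated by $\cF_{k-1}$ and the projection of $x$ onto the range of $V_k^\top$. Induction on $k$ gives Bolthausen's conclusion \cite{Bol14}: given $\cF_k$, the component of $x$ orthogonal to $\cH_k$ is a standard Gaussian vector of $\cH_k^\perp$. In particular, $V_kx\sim\cN(0,\Gamma_k)$ given $\cF_{k-1}$.

By adding independent Gaussian noise in $\ker\Gamma_k$, we can write $V_kx=\Gamma_k^{1/2}\bs\xi^k$. Here $\bs\xi^k\sim\cN(0,\Id_n)$ is independent of $\cG_{k-1}$, where $\cG_k=\sigma(\bs\xi^1,\dots,\bs\xi^k)\supset\cF_k$.

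Put $\cH=\cH_K$ and $\theta=\Pi x$. Let $\tau$ be an independent $n\times K$ standard Gaussian array, write $\EE_\tau$ for the expectation over it, and set $\zeta=\xi+\ii\tau$. With $\dagger$ denoting the pseudo-inverse, \eqref{eq:Gamma} gives
\[
\sum_kV_k^\top(\Gamma_k^{\dagger})^{1/2}\bs\zeta^k=\theta+\ii t=z ,
\]
where, given $\cG_K$, $t$ is a standard Gaussian vector of $\cH$. If $(\mathsf e_k)$ is the canonical basis of $\RR^K$, then
\[
V_k^\top w=J\Big(w\mathsf e_k^\top-\frac\rho n\sum_{l<k}(w\cdot\bp^l)\,\bp^k\mathsf e_l^\top\Big).
\]
The matrix $(\Gamma_k^\dagger)^{1/2}-\Id$ is a combination of the projections onto $\bp^1,\dots,\bp^k$. Hence
\begin{equation}\label{eq:W}
z=J(W),\qquad W=\zeta+n^{-1/2}P\Omega .
\end{equation}
Each entry of the $K\times K$ matrix $\Omega$ is a linear combination of the numbers $n^{-1/2}\bp^l\cdot\bs\zeta^k$ with $l\le k$. The coefficients are real and depend only on $\rho$.

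Finally, let $\phi_N$ be the standard Gaussian density on $\RR^N$ and let $\ell_n=\EE[(f/\phi_N)(x)\mid\cF_K]$. Then $\sP_n(\cB)=\EE[\ell_n\bs1_{U\in\cB}]$ for all Borel sets $\cB$. On the event that $Q$ has full rank, $U$ determines $GP$, so $\ell_n=(d\sP_n/d\sP_n^G)(U)$ there.

\begin{lemma}\label{lem:lower}
Almost surely, $\ell_n\ge\underline\ell(\cH,\theta)$.
\end{lemma}

\begin{proof}
Let $f_j$ be the convolution of $f$ with $\cN(0,j^{-2}\Id_N)$. By the conditional law of $x$ and Tonelli's theorem,
\[
\EE\Big[\frac{f_j}{\phi_N}(x)\,\Big|\,\cF_K\Big]=\frac1{\varphi_1(\theta)}\int_{\cH^\perp}f_j(\theta+y)\,dy
=\frac{\EE_{\tilde x}\,\varphi_{1/j}(\theta-\Pi\tilde x)}{\varphi_1(\theta)} .
\]
Since $f_j\to f$ in $L^1(\RR^N)$, the left side tends to $\ell_n$ in $L^1$, hence almost surely along a subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: contiguity for Gaussian matrices}
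Let $R=LL^\top$ be the Cholesky factorization and put $\eta=UL^{-\top}$. Under $\sP_n^{\DE}$, the array $\eta$ is standard Gaussian.

\begin{proposition}\label{prop:gauss}
For every admissible $I$, the laws $\sP^G_{n,I}$ and $\sP^{\DE}_{n,I}$ are mutually contiguous. Moreover, with probability tending to one, $Q$ has full rank and
\begin{equation}\label{eq:eta}
\bs\eta^k=s_k\Gamma_k^{1/2}\bs\xi^k+\bs m^k,\qquad
\bs m^k=n^{-1/2}\sum_{l<k}\big(\alpha_{kl}\bs\eta^l+\alpha'_{kl}\bp^l\big),\qquad k\in[K].
\end{equation}
The numbers $\sqrt n(s_k-1)$, $\alpha_{kl}$ and $\alpha_{kl}'$ are $\OP(1)$ and are functions of $\bu^1,\dots,\bu^{k-1}$.
\end{proposition}

\begin{proof}
Assume the claims for the first $k-1$ columns. In this proof, $Q$, $U$ and $P$ are restricted to their first $k$ columns.

Let $\hat R=Q^\top Q/n$. Let $D$ and $\hat D$ be the matrices whose only nonzero entries are $D_{l+1,l}=d_l$ and $\hat D_{l+1,l}=\av{g_l(\bu^l,B)}$. Gaussian regression gives $\EE[h_j(Z_j,\bar b)Z_l]=d_jR_{jl}$ for $j\ge1$, so $\EE^{\DE}Q^\top U/n=DR$. By Lemma~\ref{lem:lln}, \ref{A2} and \ref{A4}, the following are $\OP(n^{-1/2})$:
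\[
\hat R-R,\qquad \hat D-D,\qquad\text{the first $k-1$ columns of }\ Q^\top U/n-\hat D\hat R .
\]
By \ref{A3}, with probability tending to one, $\hat R=\hat L\hat L^\top$ is invertible, $P=Q\hat L^{-\top}$, and $L^{-1}\hat L=\Id+\OP(n^{-1/2})$.

The recursion reads $GQ=U+\rho Q\hat D^\top$. Set $\tilde U=U\hat L^{-\top}$ and $\tilde D=\hat L^{-1}\hat D\hat L$, which is strictly lower triangular. Then $GP=\tilde U+\rho P\tilde D^\top$, so $\bp^k\cdot G\bp^l=\bp^k\cdot\tilde\bu^l$ for $l<k$. The definition of $V_k$ now yields
\[
\tilde\bu^k=V_kx+\rho\sum_{l<k}\Delta_{kl}\,\bp^l,\qquad
\Delta=\frac{P^\top\tilde U}n-\tilde D=\hat L^{-1}\Big(\frac{Q^\top U}n-\hat D\hat R\Big)\hat L^{-\top}.
\]
For $l<k$, triangularity shows that $\Delta_{kl}$ depends only on the past and is $\OP(n^{-1/2})$. Since $\eta=\tilde U(L^{-1}\hat L)^\top$, we obtain \eqref{eq:eta}.

Given the past, $\bs\eta^k_I$ thus has law $\cN(\bs m_I^k,\Sigma)$ with $\Sigma=s_k^2(\Gamma_k)_{II}$. Both $|\bs m^k|$ and $\|\Sigma-\Id\|_F$ are $\OP(1)$. We claim that $\|\Sigma^{-1}\|=\OP(1)$ too. If $|\rho|<1$, this follows from $\Gamma_k\succeq(1-|\rho|)\Id$. In general $\Gamma_k\succeq\Id-PP^\top/n$, whence
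\[
\lambda_{\min}\big((\Gamma_k)_{II}\big)\ge\lambda_{\min}\Big(\frac1n\sum_{i\notin I}P_iP_i^\top\Big).
\]
For $|\rho|=1$, the right side is bounded below in probability, by admissibility and Lemma~\ref{lem:lln}. It follows that both relative entropies between $\cN(\bs m_I^k,\Sigma)$ and $\cN(0,\Id)$ are $\OP(1)$.

Define a second law for the array, column by column. At step $k$, draw $\bs\eta_I^k$ from $\cN(0,\Id)$ independently of the past. Then draw the other coordinates from their conditional law under $\sP_n^G$, given the past and $\bs\eta_I^k$ (arbitrarily, where this law is undefined). The relative entropies between the two transition kernels are those just bounded. By Lemma~\ref{lem:kernel}, applied at steps $1,\dots,k$, the two laws of the first $k$ columns are mutually contiguous. The marginal of the second law on $I$ is the DE law, which completes the induction.
\end{proof}

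\subsection{Proof of Theorem \ref{th:main}: expansion of the cumulants}\label{sec:cumulants}
It suffices to prove the theorem along a further subsequence of any given subsequence. We may therefore assume that the finitely many bounded deterministic sequences met below converge.

For a function of $(\xi_i,\tau_i,P_i)$, let $\sE$ denote its expectation when $\xi_i$ is replaced by $L^{-1}Z$, the row $P_i$ by $L^{-1}(h_{k-1}(Z_{k-1},\bar b))_{k\in[K]}$, and $\tau_i$ by an independent standard Gaussian vector.

Call a monomial $M(\mathsf w,\mathsf p)$ in $\mathsf w_1,\dots,\mathsf w_K,\mathsf p_1,\dots,\mathsf p_K$ \emph{causal} if the largest index occurring in it is carried by at least one letter $\mathsf w$. A product of causal monomials is causal. Note that $\EE_\tau\zeta_{ik}^m=H_m(\xi_{ik})$, the $m$-th monic Hermite polynomial. Under $\sE$, the entry $\zeta_{ik}$ is independent of the $\zeta_{il}$ with $l<k$ and of the $P_{il}$ with $l\le k$. Therefore
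\begin{equation}\label{eq:causal}
\sE M(\zeta,P)=0\qquad\text{for every integrable causal monomial }M .
\end{equation}

\begin{lemma}\label{lem:mom}
\begin{enumerate}[label=(\alph*)]
\item The mean over $i$ of a monomial of degree at most four in $(\xi_i,\tau_i,P_i)$ differs from its expectation under $\sE$ by $\oP(1)$. If $|I|=o(n)$, the sum over $I$ and the maximum over $[n]$ of $(1+|\xi_i|+|P_i|)^4$ are $\oP(n)$.
\item If $M$ is causal of degree at most three, then $\sum_iM(\zeta_i,P_i)=\OP(\sqrt n)$.
\item Let $\psi$ be a combination of causal monomials of degree at most three, with bounded real coefficients. Put $\psi_i=\psi(\zeta_i,P_i)$, $\bar\psi_i=\EE_\tau\psi_i$ and $\sigma^2=\lim\sE\bar\psi^2$. Given $\cG_K$, the law of $n^{-1/2}\sum_i(\psi_i-\bar\psi_i)$ converges in probability to that of a centered complex Gaussian variable $\Xi_0$ with $\EE\Xi_0^2=-\sigma^2$.
\end{enumerate}
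\end{lemma}

\begin{proof}
Put $\zeta_i^\circ=\eta_i+\ii\tau_i$ and $P_i^\circ=L^{-1}Q_i$, which are functions of $(U_i,\tau_i)$. We have $P_i=\hat L^{-1}LP^\circ_i$, where $\hat L^{-1}L$ is lower triangular and tends to $\Id$ in probability. By contiguity and Lemma~\ref{lem:lln}, $\max_i|\eta_i|=\OP(\sqrt{\log n})$ and $\max_i|P_i|=\OP(n^{1/4})$. As $n^{-1/2}\bp^l\cdot\bs\xi^k$ is standard Gaussian for $l\le k$, \eqref{eq:eta} gives $\max_i|\xi_i-\eta_i|=\oP(1)$.

Replacing $(\zeta_i,P_i)$ by $(\zeta_i^\circ,P_i^\circ)$ thus changes a monomial of degree at most four by $\oP(1)(1+|\zeta_i^\circ|+|P_i^\circ|)^4$, uniformly in $i$. This envelope is uniformly integrable under $\sE$ by \ref{A2}, so (a) follows from Lemma~\ref{lem:lln}.

For (b), let $k$ be the largest index in $M$. Given $\cG_{k-1}$ and the first $k-1$ columns of $\tau$, the summands are independent and centered. The sum of their variances is $\OP(n)$ by (a).

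For (c), the same replacement changes a causal monomial with largest index $k$ by at most
\[
\oP(1)\,(1+|\zeta^\circ_{ik}|)\Big(1+|\zeta_i^\circ|+\sum_{l\le k}|P^\circ_{il}|\Big)^2 .
\]
The square of this envelope is uniformly integrable under $\sE$, because $\zeta^\circ_{ik}$ is independent of the $P_{il}^\circ$ with $l\le k$. Hence $\psi_i^\circ=\psi(\zeta_i^\circ,P_i^\circ)$ satisfies $\frac1n\sum_i\EE_\tau|\psi_i-\psi_i^\circ|^2=\oP(1)$, and $|\psi^\circ|^2$ is uniformly integrable under $\sE$. Given $\cG_K$, the $\psi_i^\circ$ are independent. Lemma~\ref{lem:lln} gives Lindeberg's condition and the convergence of their mean conditional covariance, both in probability. The limit satisfies $\EE\Xi_0^2=\lim(\sE\psi^2-\sE\bar\psi^2)$, and $\sE\psi^2=0$ by \eqref{eq:causal}.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $\cE_3,\cE_4$ be defined by \eqref{eq:Em} with $z=J(W)$. There is a polynomial $\psi$ as in Lemma~\ref{lem:mom}(c) such that
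\[
\cE_3=n^{-1/2}\sum_i\psi(\zeta_i,P_i)+\oP(1),\qquad\cE_4=\oP(1).
\]
If $\EE X^3=\EE X^2X'=0$, then $\psi=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mom}(b), $\Omega=\OP(1)$. Hence $\max_i|W_i|=\OP(\sqrt{\log n})$, and
\begin{equation}\label{eq:llnW}
\av{M(W,P)}=\sE M(\zeta,P)+\oP(1)\qquad\text{if }\deg M\le4 .
\end{equation}
Put $w_{ij}=W_i\cdot P_j$. For $e=\{i,j\}$ with $i<j$, the cumulant $\kappa_m(z_e\cdot\tilde x_e)$ equals $n^{-m/2}\kappa_m(w_{ij}X+w_{ji}X')$. This is symmetric in $(i,j)$ by exchangeability. Terms with $i=j$ may be added or removed freely, since $n^{-m/2}\sum_i|w_{ii}|^m=\oP(1)$ for $m=3,4$. So, up to $\oP(1)$, $\cE_m$ is a fixed linear combination of the sums $n^{-m/2}\sum_{i,j}w_{ij}^aw_{ji}^{m-a}$, $0\le a\le m$. For $m=3$,
\begin{equation}\label{eq:E3}
\cE_3=\frac1{6n^{3/2}}\sum_{i,j}\Big(\EE[X^3]\,w_{ij}^3+3\,\EE[X^2X']\,w_{ij}^2w_{ji}\Big)+\oP(1).
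\end{equation}

Expanding the scalar products turns each of these sums into a sum of terms
\[
n^{2-m/2}\,\av{M(W,P)}\,\av{M^*(W,P)} .
\]
Here $M$ has degree $m$, and $M^*$ is obtained from $M$ by exchanging the letters $\mathsf w$ and $\mathsf p$. \emph{At least one of $M$ and $M^*$ is causal}, and we may assume that $M$ is. For $m=4$, the term is $\oP(1)$ by \eqref{eq:llnW} and \eqref{eq:causal}. For $m=3$, \eqref{eq:W} and Lemma~\ref{lem:mom}(a) give
\[
\sqrt n\,\av{M(W,P)}=n^{-1/2}\sum_iM(\zeta_i,P_i)+\sum_{l,k}\Omega_{lk}\,\sE\big[\mathsf p_l\,\partial_{\mathsf w_k}M\big]+\oP(1),
\]
which is $\OP(1)$. Each $\Omega_{lk}$ is itself $n^{-1/2}$ times the sum over $i$ of a real combination of causal monomials of degree two. Multiply by $\av{M^*(W,P)}=\sE M^*+\oP(1)$ and add up the terms. This defines $\psi$. Its coefficients are bounded, and they are real because $\EE_\tau$ maps monomials in $(\zeta,P)$ to real polynomials. The last claim follows from \eqref{eq:E3}.
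\end{proof}

With this $\psi$, we define
\begin{equation}\label{eq:sigma}
\sigma_n^2=\sE\bar\psi^2,\qquad\sigma=\lim\sigma_n,\qquad\Lambda_n=n^{-1/2}\sum_i\bar\psi_i .
\end{equation}
For $K=1$, \eqref{eq:causal} removes every term except $\psi=\frac16\EE[X^3]\,\sE[\mathsf p_1^3]\,\mathsf w_1^3$. This gives \eqref{eq:K1}.

\begin{lemma}\label{lem:clt}
Let $|I|=o(n)$, and let $\gamma$ be the standard Gaussian measure on $\RR^{I\times K}$. For each $s\in\RR$, uniformly over Borel functions $|\Psi|\le1$,
\[
\EE\big[e^{\ii s\Lambda_n}\Psi(\eta_I)\big]=e^{-s^2\sigma^2/2}\int\Psi\,d\gamma+o(1).
\]
In particular, $\Lambda_n$ converges in law to $\cN(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Grouping monomials by their largest index gives $\bar\psi_i=\sum_k\sum_{m=1}^3H_m(\xi_{ik})c_{kmi}$. Here $c_{kmi}$ is a polynomial of degree at most two in $(\xi_{il})_{l<k}$ and $(P_{il})_{l\le k}$, so it is $\cG_{k-1}$-measurable. Let
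\[
\Lambda^{(k)}=n^{-1/2}\sum_{i\notin I}\sum_{m=1}^3H_m(\xi_{ik})c_{kmi}.
\]
By Lemma~\ref{lem:mom}(a), $\Lambda_n=\sum_k\Lambda^{(k)}+\oP(1)$ and $\max_i|c_{kmi}|=\oP(\sqrt n)$. The same lemma shows that the conditional variance of $\Lambda^{(k)}$ given $\cG_{k-1}$ converges in probability to a constant $v_k$. Orthogonality under $\sE$ gives $\sum_kv_k=\sigma^2$. By Lyapunov's theorem, $\Lambda^{(k)}$ is asymptotically $\cN(0,v_k)$ given $\cG_{k-1}$.

By \eqref{eq:eta}, the vector $(\bs\eta_I^k,\bs\xi^k_{I^c})$ equals $(\Id+T)\bs\xi^k+(\bs m_I^k,0)$, where $T$ is $\cG_{k-1}$-measurable and
\[
\|T\|_F\le|s_k-1|\,|I|^{1/2}+Cs_k\Big(\frac1n\sum_{i\in I}|P_i|^2\Big)^{1/2}=\oP(1).
\]
Also $|\bs m_I^k|=\oP(1)$. Given $\cG_{k-1}$, this vector is therefore within $\oP(1)$ of a standard Gaussian vector in total variation. Since $\Lambda^{(k)}$ involves $\bs\xi^k$ only through $\bs\xi^k_{I^c}$, we get, uniformly in $|\Psi|\le1$,
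\[
\EE\big[e^{\ii s\Lambda^{(k)}}\Psi(\bs\eta_I^1,\dots,\bs\eta_I^k)\mid\cG_{k-1}\big]
=e^{-s^2v_k/2}\int\Psi(\bs\eta_I^1,\dots,\bs\eta_I^{k-1},y)\,\cN(0,\Id)(dy)+\oP(1).
\]
Apply this for $k=K,\dots,1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: end of proof}\label{sec:end}
We first check the hypotheses of Proposition~\ref{prop:llt}. For $e=\{i,j\}$, we have $|J(W)_e|\le Cn^{-1/2}(|W_i||P_j|+|W_j||P_i|)$. Moreover $\delta_e=\EE_\tau|t_e|^2$, and $\EE_\tau|\operatorname{Im}W_i|^2\le C$ because $|P_i|^2\le Kn$. Hence
\[
r_e\le Cn^{-1/2}\big((1+|\re W_i|)\,|P_j|+(1+|\re W_j|)\,|P_i|\big).
\]
This gives $\sum_er_e^4=\OP(1)$ and $\max_er_e=\OP(n^{-1/4}\sqrt{\log n})$.

Given $\cG_K$, the error term for $\cE_3$ in Proposition~\ref{prop:expansion} is a polynomial of degree at most three in $\tau$. For Gaussian polynomials of bounded degree, convergence to zero in probability implies convergence in $L^2$, by hypercontractivity and the Paley--Zygmund inequality. So $\EE_\tau\cE_3=\Lambda_n+\oP(1)$. By Lemma~\ref{lem:mom}(c), the conditional law of $\cE_3+\cE_4-\Lambda_n$ converges in probability to that of $\Xi_0$, and $\EE e^{\Xi_0}=e^{-\sigma^2/2}$.

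Fix $\varepsilon>0$. There are events in $\cG_K$, of probability at least $1-\varepsilon$ for large $n$, on which $\Lambda_n$ and $\sum r_e^4$ are uniformly bounded, $\max r_e\le n^{-1/5}$, and these two convergences are uniform. Take any sequence of outcomes in these events, and a subsequence along which $\Lambda_n\to\lambda$. Proposition~\ref{prop:llt} applies with $\Xi=\lambda+\Xi_0$ and gives $\liminf\underline\ell\ge e^{\lambda-\sigma^2/2}$. With Lemma~\ref{lem:lower}, this proves
\[
(Y_n-\ell_n)_+=\oP(1),\qquad\text{where}\quad Y_n=e^{\Lambda_n-\sigma^2/2}.
\]

A lower bound is enough, because both sides have asymptotic mean one. Indeed, $\EE\ell_n=1$, and by Lemma~\ref{lem:clt}, $Y_n$ converges in law to a log-normal variable $Y$ with $\EE Y=1$. For every $a>0$,
\[
\EE|\ell_n-Y_n\wedge a|=2\,\EE(Y_n\wedge a-\ell_n)_++1-\EE(Y_n\wedge a)\ \longrightarrow\ 1-\EE(Y\wedge a).
\]
Letting $a\to\infty$, we find that $\ell_n$ is uniformly integrable and that $\ell_n-Y_n=\oP(1)$. Since $Q$ has full rank with probability tending to one, this proves the convergence in (iii). It also gives $\dtv(\sP_n,\sP_n^G)\to\EE(1-Y)_+=2\Phi(\sigma/2)-1$.

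As $Y>0$ and $\EE Y=1$, Le Cam's first lemma \cite[Lemma 6.4]{vdV98} shows that $\sP_n$ and $\sP_n^G$ are mutually contiguous. So are their marginals, and (i) follows from Proposition~\ref{prop:gauss}.

For (ii), let $\cB_n\subset\RR^{I\times K}$ be Borel sets, and pass to a subsequence where $\gamma(\cB_n)\to\beta$. By Lemma~\ref{lem:clt}, the pair $(\ell_n,\bs1_{\eta_I\in\cB_n})$ converges in law to a pair of independent variables. Uniform integrability gives $\sP_n(\eta_I\in\cB_n)=\EE[\ell_n\bs1_{\eta_I\in\cB_n}]\to\beta$. The sets $\cB_n$ being arbitrary, (ii) follows. \qed

\subsection{Proof of Corollary \ref{cor:de}}
By Theorem~\ref{th:main}(i), Lemma~\ref{lem:lln} applies under $\sP_n$, and it gives the first two claims. For the last one, partition $[n]$ into a bounded number of admissible sets, each of size of order $n$. On each set the claim holds for independent Gaussian variables, hence under $\sP_n$ by contiguity. \qed

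\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

(a) The Gaussian variable $|I|^{-1/2}\sum_{i\in I}u_i^1$ has variance $1+\rho|I|/n$ under $\sP_n$ and variance $1$ under $\sP_n^{\DE}$.

(b) Since $A^\top=\rho A$, we have $\bq^0\cdot\bu^2=\rho\,\bq^1\cdot\bu^1-\rho\av{g_1(\bu^1,B)}|\bq^0|^2$. The right side is a function of $\bu^1$ and $\bq^0\ne0$, so this event is null for $\sP_n^{\DE}$.

(c) Here $\bu^1$ is standard Gaussian, and $\bu^2=\av{\bq^1}\bu^1+s\bs\xi^2$ with $s^2=|\bq^1|^2/n-\av{\bq^1}^2$. Hence $|\bu^2|^2=|\bq^1|^2+\OP(\sqrt n)$. A centered sum of $n$ i.i.d.\ variables is $\OP(\sqrt n)$ only if their variance is finite. So $n^{-1/2}(|\bu^2|^2-nR_{22})$ is not tight under $\sP_n$, whereas it is tight under $\sP_n^{\DE}$.

(d) Take symmetric entries of unit variance, with density of order $|x|^{-1-\alpha}$ at infinity, where $\max(s,2)<\alpha<4$. The $u_i^1$ are independent. By L\'evy's inequality, for small $c>0$,
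\[
\PP(|u_i^1|>n^c)\ge\tfrac12\PP\big(\max_j|A_{ij}|>n^c\big)\ge c'n^{1-\alpha/2-\alpha c}\gg1/n .
\]
The event $\max_i|u_i^1|>n^c$ thus has probability tending to one under $\sP_n$ and to zero under $\sP_n^{\DE}$.

(e) Every $u_i^1$ lies in the countable set $\bigcup_mm^{-1/2}\mathbb Z$. Take for $\varphi$ its indicator function. \qed

\appendix
\section{Proof of Proposition \ref{prop:llt}}\label{app:llt}

Let $d=\dim\cH\le n^2$ and let $\gamma$ be the standard Gaussian measure on $\cH$. Let $a_e$ be the inclusion of the block $e$ followed by $\Pi$, seen as a map into $\cH$. Then
\[
a_e^\top t=t_e,\qquad\sum_ea_ea_e^\top=\Id,\qquad a_e^\top a_{e'}=\Pi_{ee'},\qquad\|a_e\|_F^2=\delta_e\le n^{-2/5}.
\]
We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tro12} in the following form. Let $S$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $\delta$, with $\EE S\succeq\mu\Id$. Then, for $0<s<1$,
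\begin{equation}\label{eq:chernoff}
\PP\big(\lambda_{\min}(S)\le(1-s)\mu\big)\le d\,e^{-s^2\mu/(2\delta)} .
\end{equation}

\subsection*{Step 1: splitting the laws}
Each law $\mu$ of the family can be written $\mu=\frac12\nu+\frac12\nu'$, where $\nu$ has a bounded density with compact support, and $\nu,\nu'$ have the same moments as $\mu$ up to order four.

To see this, consider the linear map sending $w\in L^\infty(\mu)$ to the vector of moments of $w\mu$ of orders $0$ to $4$. It is onto, since monomials are linearly independent in $L^1(\mu)$. Hence the image of $\{0\le w\le1\}$ contains a neighborhood of the image of $w=1/2$. Now restrict to those $w$ for which $w\mu$ has a bounded density with compact support. The image of this subset is convex, and dense in the previous image. A convex set in finite dimension has the same interior as its closure, so some such $w$ has the same image as $1/2$. Take $\nu=2w\mu$ and $\nu'=2(1-w)\mu$.

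Give each block an independent mark $0$, $1$ or $2$, with probabilities $\frac12,\frac14,\frac14$. Draw $\tilde x_e$ from $\nu'$ if the mark is $0$, and from $\nu$ otherwise. By \eqref{eq:chernoff}, with probability tending to one,
\begin{equation}\label{eq:marks}
\sum_{e\text{ marked }j}a_ea_e^\top\succeq\tfrac18\Id\qquad(j=1,2).
\end{equation}
Conditioning on the marks does not change $\cE_3$ or $\cE_4$, and $\underline\ell$ is at least the average of its conditional versions. It therefore suffices to prove the proposition for an arbitrary deterministic sequence of markings satisfying \eqref{eq:marks}. We fix one.

\subsection*{Step 2: truncation and inversion}
Put
\[
m_e(v)=\EE\big[e^{v\cdot\tilde x_e}\bs1_{r_e|\tilde x_e|\le1}\big],\qquad F(t)=\prod_em_e(z_e)\,e^{-z_e\cdot z_e/2}.
\]
Let $\mu_e$ be the law of $\tilde x_e$ restricted to $r_e|\tilde x_e|\le1$, weighted by $e^{\theta_e\cdot\tilde x_e}$ and normalized. Let $V_e$ be its covariance and $\phi_e(v)=m_e(\theta_e+\ii v)/m_e(\theta_e)$ its characteristic function. Then
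\begin{equation}\label{eq:modulus}
|F(t)|\,\varphi_1(t)=(2\pi)^{-d/2}F(0)\prod_e|\phi_e(t_e)| .
\end{equation}
We show below that this function is integrable on $\cH$. The image under $\Pi$ of the truncated law of $\tilde x$ then has a continuous density, and Fourier inversion after the tilt by $\theta$ gives its value at $\theta$:
\[
(2\pi)^{-d}\int_\cH e^{-z\cdot\theta}\prod_em_e(z_e)\,dt=\varphi_1(\theta)\,\EE F(t).
\]
Truncation only removes mass, so $\underline\ell\ge\EE F(t)$.

Let $|\re v|\le r_e$ and $s=r_e+|v|$. Separating the cases $r_e|\tilde x_e|\le1$ and $r_e|\tilde x_e|>1$ in Taylor's formula gives
\[
\Big|m_e(v)-\sum_{j=0}^4\frac{\EE(v\cdot\tilde x_e)^j}{j!}\Big|\le Cs^4\,\EE\big[|\tilde x_e|^4\min(1,s|\tilde x_e|)\big]=o(s^4)\qquad(s\to0),
\]
uniformly in $e$. We have $\EE\sum_e|z_e|^4\le C$ and $\EE\sum_e|z_e|^5\to0$. Consequently
\begin{equation}\label{eq:logF}
F(t)=\exp\big(\cE_3+\cE_4+\oP(1)\big),\qquad \log F(0)=\frac16\sum_e\EE(\theta_e\cdot\tilde x_e)^3+O(1).
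\end{equation}
In the same way, $V_e=\Id+\EE[(\theta_e\cdot\tilde x_e)\tilde x_e\tilde x_e^\top]+O(r_e^2)$. Put $b=\frac12\sum_e\tr\big((V_e-\Id)\Pi_{ee}\big)$. As $t_e$ is centered with covariance $\Pi_{ee}$, we obtain
\begin{equation}\label{eq:prefactor}
\log F(0)-b=\EE\cE_3+O(1)=O(1).
\end{equation}

It remains to prove that, uniformly over Borel sets $\cB\subset\cH$,
\begin{equation}\label{eq:UI}
(2\pi)^{-d/2}\int_\cB\prod_e|\phi_e(t_e)|\,dt\le e^{-b}\big(C\gamma(\cB)^{1/2}+o(1)\big).
\end{equation}
Indeed, \eqref{eq:modulus}, \eqref{eq:prefactor} and \eqref{eq:UI} show that $F$ is uniformly integrable for large $n$. By \eqref{eq:logF}, $\EE F\to\EE e^\Xi$, and the proposition follows.

\subsection*{Step 3: a mixture of Gaussian functions}
There is $\varkappa\in(0,1/32)$ such that, for large $n$, all $e$ and all real $v$,
\begin{equation}\label{eq:lazy}
|\phi_e(v)|\le1-\varkappa+\varkappa e^{-y/\varkappa},\qquad y=\tfrac12v^\top V_ev .
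\end{equation}
To prove this, note that $\mu_e$ is at most three times the law of $\tilde x_e$, and is $O(r_e)$ away from it in total variation. Also $\frac12\Id\preceq V_e\preceq2\Id$. Symmetrization gives
\[
|\phi_e(v)|\le\tfrac12(1+|\phi_e(v)|^2)\le1-y+C_1y^2 .
\]
Since $e^{-u}-1+u\ge\frac13\min(u,u^2)$ for $u\ge0$, \eqref{eq:lazy} holds when $y$ and $\varkappa$ are at most $1/(3C_1)$. For larger $y$, absolute continuity and the Riemann--Lebesgue lemma give $|\phi_e(v)|\le1-c$, and we take $\varkappa\le c$.

Put $\chi_e=\min(1,|\phi_e|/(1-\varkappa))$. By \eqref{eq:lazy}, $|\phi_e|\le(1-\varkappa)\chi_e+\varkappa e^{-y/\varkappa}$. Let the $\beta_e$ be independent, equal to $1/\varkappa$ with probability $\varkappa$ and to $0$ otherwise. Expanding the product over $e$ bounds the left side of \eqref{eq:UI} by $\EE\,\mathcal I(\cB)$, where
\[
\mathcal I(\cB)=(2\pi)^{-d/2}\int_\cB e^{-t^\top St/2}\prod_{e:\beta_e=0}\chi_e(t_e)\,dt,\qquad S=\sum_e\beta_ea_eV_ea_e^\top .
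\]
Note that $\tr(\EE S-\Id)=2b$.

For symmetric matrices $D_e$, the identity $\sum_{e'}\|\Pi_{ee'}\|_F^2=\delta_e$ gives
\[
\Big\|\sum_ea_eD_ea_e^\top\Big\|_F^2\le\sum_{e,e'}\|D_e\|\,\|D_{e'}\|\,\|\Pi_{ee'}\|_F^2\le\sum_e\delta_e\|D_e\|^2 .
\]
Since $\|V_e-\Id\|\le Cr_e$, we get $\|\EE S-\Id\|_F\le C$. We also get that the linear map $\mathcal T:(\beta_e)\mapsto S$ satisfies $\|\mathcal T\|^2\le4n^{-2/5}$ and $\|\mathcal T\|_F^2\le4\sum_e\delta_e^2\le C$. Let $g$ be a standard Gaussian vector in the target space of $\mathcal T$. Hoeffding's lemma gives, for $0\le\lambda\le cn^{2/5}$,
\[
\EE e^{\lambda\|S-\EE S\|_F^2}=\EE e^{\sqrt{2\lambda}\,g\cdot(S-\EE S)}\le\EE e^{C\lambda|\mathcal T^\top g|^2}\le e^{C'\lambda}.
\]
It also gives $\EE e^{-2\tr(S-\EE S)}\le e^{C\sum\delta_e^2}\le C'$. By the Cauchy--Schwarz inequality, after decreasing $c$,
\begin{equation}\label{eq:expS}
\EE\exp\big(-\tr(S-\Id)+\lambda\|S-\Id\|_F^2\big)\le e^{-2b}e^{C(1+\lambda)},\qquad0\le\lambda\le cn^{2/5}.
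\end{equation}
Finally, $\EE S\succeq(1-o(1))\Id$. By \eqref{eq:chernoff}, the event $\mathcal A=\{S\succeq\frac34\Id\}$ satisfies $\PP(\mathcal A^c)\le n^2e^{-cn^{2/5}}$.

\subsection*{Step 4: proof of \eqref{eq:UI}}
On $\mathcal A$, bound each $\chi_e$ by one. The Cauchy--Schwarz inequality for $\gamma$ gives
\[
\mathcal I(\cB)\le\gamma(\cB)^{1/2}\det(2S-\Id)^{-1/4}\le\gamma(\cB)^{1/2}\exp\big(-\tfrac12\tr(S-\Id)+C\|S-\Id\|_F^2\big).
\]
By \eqref{eq:expS}, $\EE[\mathcal I(\cB)\bs1_{\mathcal A}]\le Ce^{-b}\gamma(\cB)^{1/2}$.

On $\mathcal A^c$, let $\cH_0$ be the span of the eigenvectors of $S$ with eigenvalue below $3/4$, and let $m=\dim\cH_0\ge1$. For $t\in\cH_0$, we have $\sum_{\beta_e\ne0}|t_e|^2\le2\varkappa\,t^\top St\le|t|^2/16$. By \eqref{eq:marks},
\[
\sum_{e\text{ marked }j,\ \beta_e=0}|t_e|^2\ge\frac{|t|^2}{16}\qquad(t\in\cH_0,\ j=1,2).
\]
By the Cauchy--Binet formula, these blocks contain $m$ scalar coordinates that define a map $\cH_0\to\RR^m$ with squared determinant at least $(16n^2)^{-m}$. Let $E_j$ be the set of at most $m$ blocks containing these coordinates.

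For $e\in E_j$, the law $\mu_e$ is at most a constant times the uniform law on a fixed cube. Consider the image of $\bigotimes_{e\in E_j}\mu_e$ under the orthogonal projection onto $\cH_0$. Replacing each $\mu_e$ by the uniform law and conditioning on the coordinates that were not selected, we see that this image has a density bounded by $n^{Cm}$. For each $t'\in\cH$, the function $t\mapsto\prod_{e\in E_j}\phi_e(t_e+t'_e)$ on $\cH_0$ is the Fourier transform of a complex measure dominated by that image. Plancherel's theorem gives
\[
\int_{\cH_0}\prod_{e\in E_j}|\phi_e(t_e+t_e')|^2\,dt\le n^{Cm}.
\]
The sets $E_1$ and $E_2$ are disjoint and $\chi_e\le2|\phi_e|$. By the Cauchy--Schwarz inequality, the integral of $\prod_{\beta_e=0}\chi_e$ over any translate of $\cH_0$ is therefore at most $n^{Cm}$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $S$. Integrating the Gaussian factor over the orthogonal complement of $\cH_0$ in $\cH$, and using $m\le16\|S-\Id\|_F^2$, we find
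\[
\mathcal I(\cH)\le n^{Cm}\prod_{\lambda_j\ge3/4}\lambda_j^{-1/2}\le\exp\big(-\tfrac12\tr(S-\Id)+C\log n\,\|S-\Id\|_F^2\big).
\]
By \eqref{eq:expS} with $\lambda=2C\log n$,
\[
\EE[\mathcal I(\cB)\bs1_{\mathcal A^c}]\le e^{-b}\,n^{C}\,\PP(\mathcal A^c)^{1/2}=e^{-b}\,o(1).
\]
This proves \eqref{eq:UI}, and with it Proposition~\ref{prop:llt}. \qed

\end{document}
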